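\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\np}{\textup{\textsf{NP}}}
\newcommand{\eps}{\varepsilon}

\title{On the clique problem for grounded segment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grounded segment graph is the intersection graph of segments that start on a common line and lie on the same side of it.
We show that finding a maximum clique in such a graph is \np-hard, even if the segments are given.
This answers a question of Keil, Mondal, Moradi, and Nekrich, and it strengthens the hardness result of Cabello, Cardinal, and Langerman for ray graphs.
On the other hand, a maximum clique among $n$ given grounded segments can be found in time $n^{O(\sqrt{\omega})}\le 2^{O(\sqrt n\log n)}$, where $\omega$ is its size.
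Under the Exponential Time Hypothesis, the latter bound is optimal up to the logarithmic factor in the exponent.
\end{abstract}

\section{Introduction}

The intersection graph of a family of sets has one vertex for each set and one edge for each pair of sets that meet.
Problems that are hard for general graphs sometimes become tractable for intersection graphs of simple geometric objects.
It often helps further if all objects are attached to a common line.
A family of curves in the plane is \emph{grounded} if there is a line, the \emph{ground line}, such that each curve has one endpoint on this line and all other points of the curves lie in the same open half-plane.
The intersection graphs of grounded straight-line segments are called \emph{grounded segment graphs}.
Keil et al.~\cite{KMPV} showed that a largest set of pairwise disjoint curves among given grounded polylines can be found in polynomial time.
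We consider the complementary task of finding a largest set of pairwise intersecting curves, that is, a \emph{maximum clique}.

Kratochv\'il and Ne\v{s}et\v{r}il~\cite{KN} asked in 1990 for the complexity of the clique problem for intersection graphs of segments.
Kratochv\'il and Kub\v{e}na~\cite{KK} asked whether the complement of every planar graph is such a graph, which would suggest hardness.
Francis et al.~\cite{FKV} confirmed this for complements of partial $2$-trees.
Cabello, Cardinal, and Langerman~\cite{CCL} eventually proved that the clique problem is \np-hard, already for intersection graphs of rays.
To this end, they showed that every planar graph has an \emph{even subdivision} (one with an even number of new vertices on each edge) whose complement is a ray graph.

This result does not cover grounded segments.
As shown by Cardinal et al.~\cite{CFMTV}, the grounded segment graphs are exactly the intersection graphs of rays that all point downwards, and they form a proper subclass of the ray graphs.
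Keil, Mondal, Moradi, and Nekrich~\cite{KMMN} approached the class from both sides.
They proved that the clique problem is \textsf{APX}-hard for grounded polylines with one bend, and they gave polynomial-time algorithms for subclasses of grounded segment graphs defined by L-shapes.
They left open the complexity for grounded segment graphs themselves.

\paragraph*{Our Results.}
We settle this question and determine the complexity of the problem almost exactly.
Below, $n$ denotes the number of segments and $\omega$ the size of a maximum clique.
Segments are given by rational coordinates, and running times omit a factor polynomial in the length of the input.
The Exponential Time Hypothesis (ETH)~\cite{IPZ} asserts that, for some $\delta>0$, 3-SAT with $s$ variables cannot be solved in time $O(2^{\delta s})$.

\begin{theorem}\label{thm:upper}
Given $n$ grounded segments, a maximum clique of their intersection graph can be found in time $n^{O(\sqrt{\omega})}$, and hence in time $2^{O(\sqrt n\log n)}$.
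\end{theorem}

\begin{theorem}\label{thm:lower}
Given $n$ grounded segments and an integer $k$, it is \np-complete to decide whether $k$ of the segments pairwise intersect.
Unless ETH fails, this cannot be decided in time $2^{o(\sqrt n)}$.
\end{theorem}

We write $[k]=\{1,\dots,k\}$ and denote the independence number of a graph $G$ by $\alpha(G)$.
In both proofs the ground line is vertical and the segments extend to its right.
We describe a segment $u$ by the affine function $L_u$ whose graph contains it and by the x-coordinate $\tau_u$ of its right endpoint.

\section{Proof of Theorem~\ref{thm:upper}: The upper bound}

A clique of size $k$ is defined by $\binom k2$ conditions.
We show that these can be replaced by $O(k)$ conditions which form a planar graph on the clique.
This graph depends on the unknown clique, but it has small separators, and we can try all candidates for them.
Guessing separators of a planar structure on an unknown solution is a known method; see Marx and Pilipczuk~\cite{MP}.

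\subsection{Certificates for cliques}

After an affine transformation, the ground line is $x=0$.
We make no general position assumption.
Let $\prec$ order the segments by increasing $L_u(0)$, with ties broken by decreasing slope and remaining ties broken arbitrarily.
For $u\prec v$ let $\xi(u,v)$ be the least $x\ge 0$ with $L_u(x)\ge L_v(x)$, and let $\xi(u,v)=\infty$ if there is none.
By the choice of the order, for all $x\geq 0$ we have
\begin{equation}\label{eq:xi}
\begin{aligned}
L_u(x)&<L_v(x) &&\text{if } x<\xi(u,v),\\
L_u(x)&=L_v(x) &&\text{if } x=\xi(u,v),\\
L_u(x)&\ge L_v(x) &&\text{if } x>\xi(u,v).
\end{aligned}
\end{equation}
Hence $u$ and $v$ intersect if and only if $\xi(u,v)\le\min\{\tau_u,\tau_v\}$.

Consider a sequence $u_1\prec\dots\prec u_k$.
We abbreviate $L_{u_i}$, $\tau_{u_i}$, and $\xi(u_i,u_j)$ by $L_i$, $\tau_i$, and $\xi(i,j)$.
The sequence is \emph{forward feasible} if $\xi(i,j)\le\tau_i$ for all $i<j$, and it is \emph{backward feasible} if $\xi(i,j)\le\tau_j$ for all $i<j$.
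It is a clique if and only if it has both properties.
Reflecting the plane at the x-axis and reversing $\prec$ exchanges the two properties, so it suffices to treat the first one.

A \emph{forward certificate} consists of indices $0\le \ell_j<j<p_j\le k$, one pair for each $j\in[k-1]$.
With $\theta_j=\xi(j,p_j)$ and $\theta_0=\theta_k=-1$, we require the following for each $j\in[k-1]$.
\begin{enumerate}[(C1)]
\item We have $\theta_j\le\tau_j$.
\item We have $\theta_{\ell_j}\le\theta_j$ and $\theta_{p_j}<\theta_j$.
\item For each of the two pairs $(a,b)\in\{(\ell_j,j),(j,p_j)\}$, either $b=a+1$ or there is an index $m$ with $(\ell_m,p_m)=(a,b)$.
\end{enumerate}
We call the pairs $(\ell_j,j)$ and $(j,p_j)$ the \emph{arcs} of the certificate, and an index $m$ as in (C3) a \emph{witness} for $(a,b)$.
Two arcs $(a,b)$ and $(a',b')$ \emph{cross} if $a<a'<b<b'$.

\begin{lemma}\label{lem:sound}
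A sequence that has a forward certificate is forward feasible.
\end{lemma}
\begin{proof}
We first claim that every arc $(a,b)$ satisfies
\begin{equation}\label{eq:under}
\theta_j\ge\theta_a\quad\text{and}\quad p_j\le b\qquad\text{for all $j$ with } a<j<b.
\end{equation}
We use induction on $b-a$.
There is nothing to prove if $b=a+1$.
Otherwise let $m$ be a witness.
Then $p_m=b$, and $\theta_m\ge\theta_a$ by (C2).
For $j\neq m$ the claim follows from this and the induction hypothesis for the arcs $(a,m)$ and $(m,b)$.

Next we show, by downward induction on $i$, that $\xi(i,j)\le\theta_i$ for all $j>i$.
By (C1) this proves the lemma.
The statement is empty for $i=k$.
Let $i<k$, $p=p_i$, and $x=\theta_i$.
Note that $x$ is finite by (C1) and that $L_i(x)=L_p(x)$.
So it suffices to show $L_j(x)\le L_p(x)$ for all $j>i$.

If $j>p$, then $\xi(p,j)\le\theta_p<x$ by induction and (C2), and we are done by~\eqref{eq:xi}.
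If $i<j<p$, then~\eqref{eq:under} gives $x\le\theta_j=\xi(j,p_j)$ and $j<p_j\le p$.
In particular, $L_j(x)\le L_{p_j}(x)$.
Repeating this step until the index reaches $p$ yields $L_j(x)\le L_p(x)$.
\end{proof}

\begin{lemma}\label{lem:complete}
A forward feasible sequence has a forward certificate without crossing arcs.
\end{lemma}
\begin{proof}
For $j\in[k-1]$ let $t_j=\max_{m>j}\xi(j,m)$, so that $0\le t_j\le\tau_j$.
Let $t_0=t_k=-1$.
The \emph{key} of an index $j$ is the pair $(t_j,j)$, and we compare keys lexicographically.
For $j\in[k-1]$ let $\ell_j$ and $p_j$ be the nearest indices to the left and to the right of $j$, respectively, whose keys are smaller than that of $j$.
Then $t_{\ell_j}\le t_j$, and $p_j$ is the least index $p>j$ with $t_p<t_j$.

We claim that $\xi(j,p_j)=t_j$.
Let $m$ be the largest index with $\xi(j,m)=t_j$.
Suppose that $t_m\ge t_j$.
Then there is some $m'>m$ with $\xi(m,m')\ge t_j$.
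So $L_j(x)<L_m(x)<L_{m'}(x)$ for all $0\le x<t_j$.
Hence $\xi(j,m')\ge t_j$, contradicting the choice of $m$.
This shows that $t_m<t_j$, and so $p_j\le m$.
If $p_j=m$, the claim holds.
Otherwise let $x=\max\{\xi(j,p_j),t_{p_j}\}$.
Then $L_j(x)\ge L_{p_j}(x)\ge L_m(x)$, and so $x\ge t_j$.
Since $t_{p_j}<t_j$, the claim follows.
Thus $\theta_j=t_j$ for all $j$, which gives (C1) and (C2).

By construction, every index strictly between the ends of an arc $(a,b)$ has a larger key than both $a$ and $b$.
Hence, if $b>a+1$, the index of smallest key between $a$ and $b$ is a witness.
This gives (C3).
Finally, for two arcs with $a<a'<b<b'$ the key of $a'$ would be both larger and smaller than the key of $b$.
So no two arcs cross.
\end{proof}

\subsection{Finding certificates}

Consider the following search problem.
For each \emph{position} in $[k]$ we are given a set of at most $R$ \emph{records}, where $R\ge2$.
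Each record \emph{refers} to some positions.
Two records at different positions are either \emph{compatible} or not, and they are always compatible if neither refers to the position of the other.
A \emph{solution} is a choice of pairwise compatible records, one for each position.
The \emph{graph} of a solution has vertex set $[k]$.
Two positions are adjacent in this graph if they are consecutive or if the record at one of them refers to the other.

\begin{lemma}\label{lem:search}
There is an algorithm that uses $(kR)^{O(\sqrt k)}$ steps and compatibility tests and either returns a solution or fails.
It does not fail if some solution has a planar graph.
\end{lemma}
\begin{proof}
A \emph{run} of a set of integers is a maximal subset of consecutive integers.
We describe a recursive procedure.
Its input is a set $S\subseteq[k]$ with pairwise compatible records and a set $I$ that is a union of runs of $[k]\setminus S$.
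It looks for records for $I$ that refer only to $I\cup S$ and are compatible with each other and with those of $S$.
We start with $S=\emptyset$ and $I=[k]$.

If $I=\emptyset$, the procedure succeeds.
Otherwise it tries
\begin{itemize}
\item each set $S'\subseteq I$ with $|S'|\le3\sqrt{|I|}$,
\item each choice of records for $S'$ that refer only to $I\cup S$ and are compatible with each other and with those of $S$, and
\item each distribution of the runs of $I\setminus S'$ to two sets $A$ and $B$ of size at most $2|I|/3$.
\end{itemize}
It calls itself on $(S\cup S',A)$ and on $(S\cup S',B)$.
If both calls succeed, it returns their records together with those of $S'$.
This output is correct, because there are no references between $A$ and $B$.

Suppose that some solution has a planar graph $P$.
We claim that a call succeeds if the records of $S$ are taken from this solution and all neighbors of $I$ in $P$ lie in $I\cup S$.
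By the separator theorem of Lipton and Tarjan~\cite{LT}, there is a partition of $I$ into sets $S'$, $A$, $B$ of the sizes above such that $P$ has no edge between $A$ and $B$.
Consecutive positions are adjacent in $P$, so each run of $I\setminus S'$ lies in $A$ or in $B$.
Hence the procedure tries this partition with the records of the solution, and the claim follows by induction on $|I|$.

At recursion depth $d$ we have $|I|\le k_d:=(2/3)^dk$.
So the depth is $O(\log k)$, and throughout $|S\cup S'|\le 3\sum_d\sqrt{k_d}=O(\sqrt k)$.
In particular, $I\setminus S'$ has $O(\sqrt k)$ runs.
A call at depth $d$ therefore makes at most $(kR)^{O(\sqrt{k_d})}\,2^{O(\sqrt k)}$ further calls.
The product of these numbers over all depths is $(kR)^{O(\sqrt k)}$.
\end{proof}

We now decide whether there is a clique of a given size $k\le n$.
A record at position $j$ contains a segment $u_j$.
If $j<k$, it also contains indices $0\le\ell_j<j<p_j\le k$ and a number $\theta_j\le\tau_{u_j}$ chosen among the at most $n^2$ values of $\xi$.
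For each of its two arcs $(a,b)$ with $b>a+1$ it further names a proposed witness $m$ with $a<m<b$.
If $j>1$, the record contains the symmetric data for a backward certificate.
So $R=n^{O(1)}$.

The record refers to the positions next to $j$ and to all positions in $[k]$ that it names.
Compatibility enforces $u_j\prec u_{j+1}$, the equation $\theta_j=\xi(u_j,u_{p_j})$, the constraints (C2) and (C3), and their backward counterparts.
Each of these conditions involves only the record at $j$ and one record that it refers to.
Comparisons with $\theta_0$ and $\theta_k$ hold automatically.

By Lemma~\ref{lem:sound} and its mirror image, every solution gives a clique of size $k$.
Conversely, Lemma~\ref{lem:complete} and its mirror image turn a clique of size $k$ into a solution.
Observe that a witness $m$ named by $j$ satisfies $p_m=j$ or $\ell_m=j$.
So each edge in the graph of this solution joins consecutive positions or is an arc of one of the two certificates.
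Place the positions on a line, and draw the forward arcs above it and the backward arcs below it.
This shows that the graph is planar.

Hence Lemma~\ref{lem:search} finds a clique of size $k$, if there is one, in time $n^{O(\sqrt k)}$.
We apply it for $k=1,2,\dots$ until it fails or $k=n$.
As $k\le\omega+1$ throughout, this proves Theorem~\ref{thm:upper}.

\section{Proof of Theorem~\ref{thm:lower}: The lower bound}

Like Middendorf and Pfeiffer~\cite{MiP} and Cabello et al.~\cite{CCL}, we represent the complement of an even subdivision of a graph whose independence number is hard to compute.
As in~\cite{CCL}, the graph is arranged in levels, and each object ends just before it would meet its neighbors in the previous level.
The task is to achieve this for grounded segments.

We represent each level by a thin bundle of segments.
The bundles alternately rise and fall, and each one ends inside the previous bundle after crossing all earlier ones.
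A small perturbation then decides which segments of two consecutive bundles meet.
(Placing levels in alternating directions and resolving them by a perturbation is a technique that Jain et al.~\cite{JRRS} use to draw $2$-degenerate graphs.)
Levels alone only produce bipartite graphs, so we use pairs of parallel segments to change parities.

A \emph{level graph} is a graph whose vertex set is partitioned into non-empty, linearly ordered sets $V_1,\dots,V_h$ with two properties.
First, each edge joins two consecutive levels.
Second, there are no edges $vu$ and $v'u'$ with $v<v'$ in $V_i$ and $u>u'$ in $V_{i+1}$.
For $v\in V_i$ let $a_v\in[\,|V_i|\,]$ denote the rank of $v$ in its level.
To \emph{split} $v$ means to replace it by two adjacent vertices $v^-$ and $v^+$, where $v^-$ inherits the edges towards $V_{i-1}$ and $v^+$ inherits the edges towards $V_{i+1}$.
Both new vertices keep the level and the rank of $v$.

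\subsection{Encoding two consecutive levels}

We first describe the edges between two levels by linear inequalities.
The argument is that of the northwest corner rule for transportation problems~\cite{Hoffman}.

\begin{lemma}\label{lem:stair}
For consecutive levels $V_i$ and $V_{i+1}$ of a level graph with $N$ vertices, one can compute in polynomial time rational numbers $\beta_v$ for $v\in V_i$ and $\gamma_u$ for $u\in V_{i+1}$, with $O(\log N)$ bits each, such that
\[
f(v,u)=a_va_u+\beta_v-\gamma_u
\]
is positive if $vu$ is an edge and negative otherwise.
\end{lemma}
\begin{proof}
Identify $V_i$ with $[p]$ and $V_{i+1}$ with $[q]$.
The edges form a chain in the product order on $[p]\times[q]$.
So they lie on a \emph{staircase}, that is, a sequence of pairs from $(1,1)$ to $(p,q)$ in which each step increases one coordinate by $1$.
Each step introduces one new vertex.
Hence, for any integers $w(j,k)$ prescribed on the staircase, we can solve the equations $\beta_j-\gamma_k=w(j,k)$ one after the other, starting with $\gamma_1=0$.
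The resulting integers have absolute value at most $\sum|w(j,k)|$.

Let $\beta',\gamma'$ be the solution for $w(j,k)=-jk$, and let $f'(j,k)=jk+\beta'_j-\gamma'_k$.
Then $f'$ vanishes on the staircase.
We claim that $f'\le-1$ on all other pairs.
For $j<p$ let the staircase step from $(j,k_j)$ to $(j+1,k_j)$.
Then
\[
f'(j+1,k)-f'(j,k)=k-k_j\qquad\text{for all }k.
\]
Fix $k$, and let $(j_1,k),\dots,(j_2,k)$ be the pairs on the staircase with second coordinate $k$.
We have $k_j<k$ for $j<j_1$ and $k_j>k$ for $j\ge j_2$.
So the integer $f'(j,k)$ strictly increases up to $j=j_1$ and strictly decreases from $j=j_2$ on.
This proves the claim.

Now let $\beta'',\gamma''$ be the solution for the values $w=1$ on edges and $w=-1$ on the other pairs of the staircase.
Then $|\beta''_j-\gamma''_k|<M:=2(p+q)$ for all $j$ and $k$.
Set $\beta=\beta'+\beta''/M$ and $\gamma=\gamma'+\gamma''/M$.
Then $f=1/M$ on edges, $f=-1/M$ on the rest of the staircase, and $f<0$ elsewhere.
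\end{proof}

\subsection{Placing the segments}

\begin{lemma}\label{lem:segments}
Let $H$ be a graph with $N$ vertices that is obtained from a given level graph by splitting some of its vertices.
One can compute in polynomial time $N$ grounded segments whose intersection graph is the complement of $H$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:stair} to each pair of consecutive levels of the level graph, and set $\gamma_v=0$ on $V_1$ and $\beta_v=0$ on $V_h$.
Let $C$ be the least positive integer exceeding all values $|f(v,u)|$.
For each split vertex $v$ set
\[
\beta_{v^+}=\beta_v,\qquad \gamma_{v^+}=\gamma_v+C,\qquad
\beta_{v^-}=\beta_v-C,\qquad \gamma_{v^-}=\gamma_v.
\]
From now on $V_1,\dots,V_h$ denote the levels of $H$.
For $v\in V_i$ and $u\in V_{i+1}$, the number $f(v,u)=a_va_u+\beta_v-\gamma_u$ is then positive if $vu\in E(H)$ and negative otherwise.

The segments of level $i$ will be close to the graph of
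\[
B_i(x)=(-2)^ix+(-4)^i.
\]
For $i<j$, the functions $B_i$ and $B_j$ agree at $x=-2^j\rho_{j-i}$, where
\[
\rho_d=\frac{1-(-1/4)^d}{1-(-1/2)^d}.
\]
We have $\rho_1=5/6$.
For even $d$ we have $\rho_d=1+2^{-d}$, and for odd $d\ge3$ we have $8/9<\rho_d<1$.
Hence
\begin{equation}\label{eq:rho}
5/6<\rho_d<2\qquad\text{for all } d\ge2.
\end{equation}
For $i\ge0$ let $c_i=-\frac53 2^i$ and $\sigma_i=(-1)^{i+1}$.
Then $c_0>c_1>\dots$, and
\begin{equation}\label{eq:base}
\sigma_i\bigl(B_{i+1}(x)-B_i(x)\bigr)=3\cdot2^i(x-c_i).
\end{equation}

We take $x=-2^{h+1}$ as the ground line.
Let $\eps>0$ be small.
In the following, limits and $O$-terms refer to $\eps\to0$ with $H$ fixed.
For $v\in V_i$ define
\[
L_v(x)=B_i(x)+\sigma_i\Bigl(\eps a_v(x-c_i)+\tfrac59\eps^2\beta_v\Bigr).
\]
It remains to choose the right endpoints.
For $u\in V_1$ let $\tau_u=c_0$.
For $u\in V_{i+1}$ with $i\ge1$ let $\tau_u$ be the solution of
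\[
\sigma_i\bigl(L_u(x)-B_i(x)\bigr)=\tfrac59\eps^2\gamma_u .
\]
By~\eqref{eq:base} and $\sigma_{i+1}=-\sigma_i$, the left-hand side equals $3\cdot2^i(x-c_i)-\eps a_u(x-c_{i+1})-\frac59\eps^2\beta_u$.
Since $c_i-c_{i+1}=\frac53 2^i$, we obtain
\begin{equation}\label{eq:tau}
\tau_u=c_i+\tfrac59\eps a_u+O(\eps^2).
\end{equation}
In particular, the x-range of each segment of level $i$ tends to $[-2^{h+1},c_{i-1}]$.

We claim that, for all sufficiently small $\eps$, two segments are disjoint if and only if their vertices are adjacent in $H$.

\begin{description}
\item[Vertices in the same level.]
Let $v,w\in V_i$ be distinct.
If $a_v=a_w$, then $v$ and $w$ arise from a split and are adjacent.
Their lines are parallel, and they are distinct as $\beta_v\ne\beta_w$.
If $a_v\ne a_w$, then $v$ and $w$ are not adjacent.
Their lines meet at $x=c_i+O(\eps)$.
Since $-2^{h+1}<c_i<c_{i-1}$, the segments intersect.

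\item[Vertices in non-consecutive levels.]
Let $v\in V_i$ and $u\in V_j$ with $j\ge i+2$, so that $v$ and $u$ are not adjacent.
The x-coordinate at which their lines meet tends to $-2^j\rho_{j-i}$.
By~\eqref{eq:rho},
\[
-2^{h+1}<-2^j\rho_{j-i}<-\tfrac56 2^j=c_{j-1}<c_{i-1}.
\]
Hence the segments intersect.

\item[Vertices in consecutive levels.]
Let $v\in V_i$ and $u\in V_{i+1}$, and let $g=\sigma_i(L_v-L_u)$.
By~\eqref{eq:base}, the function $g$ is decreasing and its zero tends to $c_i$.
So this zero lies to the right of the ground line and to the left of $\tau_v$.
Therefore the segments are disjoint if and only if $g(\tau_u)>0$.
The definition of $\tau_u$ and~\eqref{eq:tau} give
\[
g(\tau_u)=\eps a_v(\tau_u-c_i)+\tfrac59\eps^2(\beta_v-\gamma_u)=\tfrac59\eps^2f(v,u)+O(\eps^3).
\]
This is positive if $vu\in E(H)$ and negative otherwise.
\end{description}

Finally, we choose $\eps$ explicitly.
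Each inequality used above prescribes the sign of a rational function of $\eps$ for small $\eps>0$.
Its numerator and denominator have bounded degree and, as $h\le N$, can be taken to have integer coefficients of absolute value at most $\Lambda=2^{O(N)}$.
A non-zero polynomial with such coefficients has the sign of its lowest non-zero coefficient on the whole interval $(0,1/(\Lambda+1))$.
Hence $\eps=2^{-cN}$ is small enough, for an absolute constant $c$.
All endpoints then have rational coordinates with $O(N)$ bits.
\end{proof}

\subsection{The reduction}

We use the following known facts.
\begin{enumerate}[(F1)]
\item Computing $\alpha(G)$ for graphs $G$ with $n$ vertices and maximum degree at most $3$ is \np-hard~\cite{GJS}.
Unless ETH fails, it is impossible in time $2^{o(n)}$~\cite{IPZ,JS}.
\item Subdividing an edge with two new vertices increases the independence number by exactly~$1$~\cite{Poljak}.
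\item There are a constant $\kappa$ and a plane graph $X$, with vertices $a',c',b',d'$ in this order on its outer face, that have the following property~\cite{GJS}.
Let $ab$ and $cd$ be vertex-disjoint edges of any graph.
Replacing them by a copy of $X$ and the edges $aa'$, $bb'$, $cc'$, $dd'$ increases the independence number by exactly $\kappa$.
\end{enumerate}
The graph $X$ is the crossover gadget for planar vertex cover.
For the bound under ETH, we have to remove the crossings and introduce the levels with only a quadratic increase in size in total.

\begin{lemma}\label{lem:levels}
Given a graph $G$ with $n$ vertices and maximum degree at most $3$, and without isolated vertices, one can compute in polynomial time an integer $z$ and a graph $H$ with $O(n^2)$ vertices such that $\alpha(H)=\alpha(G)+z$.
The graph $H$ is obtained from an explicitly given level graph by splitting vertices.
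\end{lemma}
\begin{proof}
Place the vertices of $G$ on a horizontal line and one point for each edge on a higher horizontal line.
We draw each edge as two y-monotone \emph{wires} that lead from its endpoints to its point on the upper line.
There are $w\le3n$ wires.
At the bottom we order them so that wires of the same vertex are consecutive.
At the top we order them so that the two wires of each edge are consecutive and have the same relative order as at the bottom.
Odd-even transposition sort~\cite{Knuth} transforms the first order into the second in $w$ rounds.
Each round swaps disjoint pairs of neighboring wires, and only pairs that are in the wrong order.
We draw each round in its own horizontal band.
In the resulting drawing no edge crosses itself.
Let $r$ be the number of crossings.

At each crossing, subdivide both edges just before and just after the crossing.
The two crossing edges are now vertex-disjoint, and we replace them as in (F3).
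This gives a plane graph $G'$.
By (F2) and (F3), we have $\alpha(G')=\alpha(G)+(\kappa+2)r$.

Fix one crossing-free polyline drawing, without horizontal pieces, of the part that replaces a crossing.
It lies in a box, with two wires entering at the bottom and two wires leaving at the top.
We use a copy of this drawing for each crossing, with the box spanning the height of its band, and we draw the other wires of the band vertically.
By a monotone change of the y-coordinate, we may assume that each band has constant height and that each edge of $G'$ consists of y-monotone curves whose ends have even integer heights.
The drawing has height $O(n)$, and each horizontal line meets it in $O(n)$ points.

Subdivide the edges of $G'$ at all their interior points of integer height.
This yields a level graph with $O(n^2)$ vertices, each level being ordered from left to right.
Each edge of $G'$ becomes a path of even length and hence receives an odd number of subdivision vertices.
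At least one of them has odd height, and such a vertex has one neighbor on each adjacent level.
We split one such vertex on each edge of $G'$ and call the result $H$.
Then $H$ is an even subdivision of $G'$.
By (F2), the lemma holds with
\[
z=(\kappa+2)r+\tfrac12\bigl(|V(H)|-|V(G')|\bigr).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:lower}.
The problem clearly belongs to \np.
Let $G$ be a graph with $n$ vertices and maximum degree at most $3$.
We may assume that $G$ has no isolated vertices.
By Lemmas~\ref{lem:levels} and~\ref{lem:segments}, we can compute in polynomial time an integer $z$ and $O(n^2)$ grounded segments whose intersection graph has clique number $\alpha(G)+z$.
So the problem is \np-hard by (F1).
Moreover, an algorithm with running time $2^{o(\sqrt N)}$ for $N$ segments would determine $\alpha(G)$ in time $2^{o(n)}$.
By (F1), this contradicts ETH.

\section{Conclusions}

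We proved that the clique problem for grounded segment graphs is \np-hard, answering the question of Keil et al.~\cite{KMMN}.
Under ETH, the best possible running time lies between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$.
We do not know whether the logarithmic factor can be removed.
Our algorithm uses the segments, and we also do not know whether the same running time is possible if only the graph is given.

The parallel segments in Lemma~\ref{lem:segments} are not essential.
All intersections in that construction are proper crossings, so a small perturbation of the slopes does not change the intersection graph.

Our reduction adds a large number to the optimum and therefore says little about approximation.
In contrast, one bend per curve already makes the problem \textsf{APX}-hard~\cite{KMMN}.

\begin{question}
Is there a polynomial-time approximation scheme for the clique problem on grounded segments?
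\end{question}

\begin{thebibliography}{99}

\bibitem{CCL}
S.~Cabello, J.~Cardinal, and S.~Langerman.
The clique problem in ray intersection graphs.
\emph{Discrete Comput.\ Geom.}, 50(3):771--783, 2013.

\bibitem{CFMTV}
J.~Cardinal, S.~Felsner, T.~Miltzow, C.~Tompkins, and B.~Vogtenhuber.
Intersection graphs of rays and grounded segments.
\emph{J.\ Graph Algorithms Appl.}, 22(2):273--295, 2018.

\bibitem{FKV}
M.~C. Francis, J.~Kratochv\'il, and T.~Vysko\v{c}il.
Segment representation of a subclass of co-planar graphs.
\emph{Discrete Math.}, 312, 2012. arXiv:1011.1332.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret.\ Comput.\ Sci.}, 1(3):237--267, 1976.

\bibitem{Hoffman}
A.~J. Hoffman.
On simple linear programming problems.
In \emph{Convexity}, vol.~7 of \emph{Proc.\ Sympos.\ Pure Math.}, pages 317--327. AMS, 1963.

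\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J.\ Comput.\ Syst.\ Sci.}, 63(4):512--530, 2001.

\bibitem{JRRS}
R.~Jain, M.~Ricci, J.~Rollin, and A.~Schulz.
On the geometric thickness of 2-degenerate graphs.
In \emph{Proc.\ SoCG}, 2023. arXiv:2302.14721.

\bibitem{JS}
D.~S. Johnson and M.~Szegedy.
What are the least tractable instances of max independent set?
In \emph{Proc.\ SODA}, pages 927--928, 1999.

\bibitem{KMPV}
J.~M. Keil, J.~S.~B. Mitchell, D.~Pradhan, and M.~Vatshelle.
An algorithm for the maximum weight independent set problem on outerstring graphs.
\emph{Comput.\ Geom.}, 60:19--25, 2017.

\bibitem{KMMN}
J.~M. Keil, D.~Mondal, E.~Moradi, and Y.~Nekrich.
Finding a maximum clique in a grounded 1-bend string graph.
\emph{J.\ Graph Algorithms Appl.}, 26(4), 2022.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, Section~5.3.4.
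Addison-Wesley, 2nd edition, 1998.

\bibitem{KK}
J.~Kratochv\'il and A.~Kub\v{e}na.
On intersection representations of co-planar graphs.
\emph{Discrete Math.}, 178:251--255, 1998.

\bibitem{KN}
J.~Kratochv\'il and J.~Ne\v{s}et\v{r}il.
Independent set and clique problems in intersection-defined classes of graphs.
\emph{Comment.\ Math.\ Univ.\ Carolin.}, 31(1):85--93, 1990.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J.\ Appl.\ Math.}, 36(2):177--189, 1979.

\bibitem{MP}
D.~Marx and M.~Pilipczuk.
Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams.
In \emph{Proc.\ ESA}, 2015.

\bibitem{MiP}
M.~Middendorf and F.~Pfeiffer.
The max clique problem in classes of string-graphs.
\emph{Discrete Math.}, 108:365--372, 1992.

\bibitem{Poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment.\ Math.\ Univ.\ Carolin.}, 15(2):307--309, 1974.

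\end{thebibliography}
\end{document}
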